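\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,text={16cm,22.5cm},centering]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\numberwithin{equation}{section}
\newcommand{\qed}{\hglue 0pt\hfill$\square$\par\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}\par\nopagebreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\uf}{\mathbf{u}^{\rm f}}
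\newcommand{\GC}{\overline{\Gamma}_C}
\DeclareMathOperator{\capa}{cap}

\title{Existence of Quasistatic Evolutions for the Elastic Contact Problem with Coulomb Friction in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, the continuous-time quasistatic contact problem of three-dimensional linear elasticity is studied, with the exact Signorini condition and the local Coulomb law. Solutions of bounded variation in time, possibly with jumps, are proved to exist for bodies of arbitrary shape and anisotropy, smooth near the contact zone, and for a generic obstacle. The friction coefficient is only required to lie below a threshold determined by the material at the contact surface. In isotropic elasticity with Poisson ratio $\nu\geq0$, this threshold is $2(1-\nu)/(1-2\nu)$, that is, $3.5$ for $\nu=0.3$. Previous existence theorems assume a condition on the whole body which rules out spontaneous jumps. Here, the total variation of the time-discrete solutions is bounded by the dissipated energy instead. The bound holds whenever the pressure fills the contact set, in the sense of capacity, in every equilibrium. By means of the Wiener criterion, this property is established for every smooth obstacle after an explicit and arbitrarily small perturbation. In the isotropic case, it is also established without perturbation for two classes of obstacles.
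\end{abstract}

\section{Introduction}

A piece of chalk pushed along a blackboard either slides quietly or hops, according to the angle at which it is held. The friction coefficient is the same in both cases. What decides is the shape of the body and the way it is supported. The simplest model of such a situation couples linear elasticity with unilateral contact and Coulomb friction, and neglects inertia. This is the quasistatic Signorini-Coulomb problem. The published existence theorems for it take the friction coefficient so small, relative to the body at hand, that spontaneous jumps are excluded from the outset.

In this paper, we solve the three-dimensional problem under a condition on the friction coefficient in which the shape of the body plays no part, so that jumps have to be allowed. In exchange we need a nondegeneracy property of the obstacle, which we prove to be generic. We first state the problem, then review what is known, and then describe the method.

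\subsection{Formulation of the Signorini-Coulomb problem}

The body occupies a domain $\Omega\subset\R^3$ with outward normal $\bn$. It is clamped on a part $\Gamma_U$ of its boundary, loaded on a part $\Gamma_T$, and faces a rigid obstacle along a part $\Gamma_C$. The obstacle is described by the initial gap $g:\Gamma_C\to\R$. A displacement $\bu$ produces the stress $\boldsymbol\sigma(\bu)=\boldsymbol\Lambda\boldsymbol\varepsilon(\bu)$. Vectors on the boundary are written $\bv=v_n\bn+\bv_t$, and the traction on $\Gamma_C$ is $\bt=\boldsymbol\sigma(\bu)\bn=-p\,\bn+\bt_t$, where $p$ is the contact pressure. Given loads $\mathbf F(s)$, $\mathbf T(s)$ depending on the time $s\in[0,S]$, a friction coefficient $f$ and an initial state, one looks for $\bu(s)$ such that:
\begin{equation}\label{eq:SC}
\left\{\;
\begin{aligned}
&\operatorname{div}\boldsymbol\sigma(\bu)+\mathbf F=\mathbf 0 &&\text{in }\Omega,\\
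&\bu=\mathbf 0\ \text{ on }\Gamma_U,\qquad \boldsymbol\sigma(\bu)\bn=\mathbf T &&\text{on }\Gamma_T,\\
&g-u_n\geq0,\qquad p\geq0,\qquad p\,(g-u_n)=0 &&\text{on }\Gamma_C,\\
&|\bt_t|\leq fp,\qquad \bt_t\cdot\dot\bu_t+fp\,|\dot\bu_t|=0 &&\text{on }\Gamma_C.
\end{aligned}\right.
\end{equation}
The \emph{time-incremental} problem is obtained on replacing the velocity $\dot\bu$ by $\bu-\bw$, where $\bw$ is the displacement found at the previous time step.

\subsection{Historical background}

The problem goes back to Duvaut and Lions \cite{DL}. Its time-incremental version was solved for small friction by Ne\v{c}as, Jaru\v{s}ek and Haslinger \cite{NJH}, Jaru\v{s}ek \cite{Jar}, and Eck and Jaru\v{s}ek \cite{EJ}. In isotropic elasticity, the friction coefficients admitted in these works are smaller than $1$. Ballard and Iurlano \cite{BI23} recast the incremental problem as a variational inequality for the pressure, and solved it in 2D isotropic elasticity for every friction coefficient. They left open both dimension three and continuous time.

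For continuous time, existence was proved by Andersson \cite{And}, and also by Rocca and Cocu \cite{RC}, for small friction. In addition to the solvability of each step, these proofs need an estimate of the form:
\begin{equation}\label{eq:lip}
\|\text{increment of the solution}\|\leq C\,\|\text{increment of the load}\|,
\end{equation}
which requires a smallness condition involving the whole body. In \cite{BI25}, Ballard and Iurlano solved the 2D problem under a presumably optimal condition of this kind. They also showed that a continuous load can force a jump when the condition fails, and related this to the onset of brake squeal. For discrete systems, the breakdown of continuous solutions goes back to \cite{Kla,MMG}. In such systems it occurs for arbitrarily small $f$ if the elastic support is suitably chosen. One therefore cannot expect \eqref{eq:lip} under a condition that bears on the material only.

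We dispense with \eqref{eq:lip}. We define a threshold $f_*(x)>0$ that depends only on $\boldsymbol\Lambda(x)$ and $\bn(x)$. For an isotropic material with $0\leq\nu<1/2$, its value is:
\[
f_*=\frac{2(1-\nu)}{1-2\nu}\geq2 .
\]
Assume $0<f<f_*$ on $\GC$. We prove that the incremental problem is solvable for every obstacle. Our main results (Theorems~\ref{thm:main} and~\ref{thm:iso}) are that the time-discrete solutions have uniformly bounded variation, and converge along a subsequence to a solution of \eqref{eq:SC} on the whole of $[0,S]$, in each of the following cases.
\begin{itemize}
\item The obstacle is $g+\epsilon W_m$, where $g$ is any smooth obstacle and $\epsilon$ is any nonzero number. Here $W_m$ is an explicit function of class $C^m$, with $m$ as large as desired, which depends neither on the body nor on the load.
\item The obstacle belongs to a dense $G_\delta$ subset of $C^\infty(\GC)$, which depends on the load. Under a given bound on the initial energy, this subset can be taken open and dense.
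\item The material is isotropic, and either the gap is sufficiently convex for the size of the load, or the contact face is flat and homogeneous and the gap is analytic and nontrivial.
\end{itemize}
The Coulomb law is also satisfied along the jumps. We do not treat every obstacle, and we do not claim that existence fails for $f\geq f_*$.

\subsection{Strategy of proof and organization of the article}

Consider one time step. Let $\delta$ and $\ell$ be the sizes of the increments of the contact traction and of the load, and let $D=\int fp\,|\bu_t-\bw_t|$ be the energy dissipated by friction. The energy inequality bounds $\sum(D+\delta^2)$ for every $f$. It does not bound $\sum\delta$ directly, because the weight $p$ degenerates. We nevertheless prove the following substitute for \eqref{eq:lip}:
\begin{equation}\label{eq:key}
\delta\leq C\,\bigl(D+\delta^2+\ell\bigr).
\end{equation}

The proof is by contradiction. The condition $f<f_*$ makes the problem stable at small scales, so that normalized increments violating \eqref{eq:key} have a nonzero weak limit. This limit is an elastic field whose displacement vanishes where there is pressure, and whose traction vanishes where the gap is open. It must be zero, unless a set of positive capacity touches the obstacle without pressing on it.

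It remains to exclude such sets. This has to be done for all equilibria at once, since the history of the evolution is unknown. We show that at quasi every point of such a set, the Wiener criterion forces the pressure to vanish to the highest order that the regularity of the obstacle allows. The obstacle must then lie above its own Taylor polynomial at that point, up to a negligible error. A lacunary perturbation makes this impossible everywhere.

Section~\ref{sec:general} deals with general materials. The setting is fixed in Subsection~\ref{sec:data}, the incremental problem is solved in Subsection~\ref{sec:incr}, and the evolution problem in Subsection~\ref{sec:evol}. The study of the contact set is postponed to Subsection~\ref{sec:fine}. Section~\ref{sec:iso} is devoted to isotropic materials. Appendix~A collects the facts we use about capacity and pseudomonotone operators.

\section{The case of a general elastic material}\label{sec:general}

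\subsection{Data regularity and the Neumann-to-Dirichlet operator}\label{sec:data}

The following hypotheses are in force throughout.
\begin{itemize}
\item $\Omega\subset\R^3$ is a bounded connected Lipschitz open set. The sets $\Gamma_U\neq\varnothing$, $\Gamma_T$ and $\Gamma_C$ are disjoint and open in $\partial\Omega$, and their closures cover it. The set $\Gamma_C$ has Lipschitz boundary and $\operatorname{dist}(\Gamma_U,\Gamma_C)>0$.
\item $\boldsymbol\Lambda$ is bounded, symmetric and uniformly positive definite on symmetric matrices. In a neighborhood of $\GC$, the boundary $\partial\Omega$ and the functions $\boldsymbol\Lambda$ and $f$ are of class $C^\infty$.
\item $\mathbf F$ and $\mathbf T$ are Lipschitz functions of $s\in[0,S]$ with values in $L^2(\Omega;\R^3)$ and $L^2(\Gamma_T;\R^3)$. For each $s$, $\mathbf F(s)$ is of class $C^\infty$ near $\Gamma_C$, up to the boundary.
\end{itemize}
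The space $V:=\{\bv\in H^1(\Omega;\R^3)\mid\bv=\mathbf0\text{ on }\Gamma_U\}$ carries the scalar product $(\bu,\bv):=\int_\Omega\boldsymbol\varepsilon(\bu):\boldsymbol\Lambda\boldsymbol\varepsilon(\bv)$ and the associated norm $\|\cdot\|$. Functions and their traces are denoted alike.

Let $\uf(s)\in V$ be the displacement that the load would produce without the obstacle. It is Lipschitz in $s$, and we denote by $L$ its total variation on $[0,S]$. By elliptic regularity, $\uf(s)$ is smooth on $\Gamma_C$. For $g\in H^{1/2}(\Gamma_C)$, the \emph{free gap} is:
\[
\gamma(s):=g-u^{\rm f}_n(s).
\]

The dual $H^{-1/2}$ of $H^{1/2}(\Gamma_C)$ is identified with the space of elements of $H^{-1/2}(\partial\Omega)$ supported in $\GC$, and similarly for vector fields. For a traction $\bt\in H^{-1/2}$, we define $G\bt\in V$ by $(G\bt,\bv)=\langle\bt,\bv\rangle$ for all $\bv\in V$. Then $\|\bt\|:=\|G\bt\|=\langle\bt,G\bt\rangle^{1/2}$ is an equivalent Hilbert norm on tractions.

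For $y\in\GC$, consider the homogeneous half-space with moduli $\boldsymbol\Lambda(y)$ and outward normal $\bn(y)$. Its Neumann-to-Dirichlet operator is the convolution with a real matrix kernel $\mathbb K_0(y,z)$, homogeneous of degree $-1$ in the tangent vector $z$. Its symbol $\mathbb G(y,\xi)$ is Hermitian, positive definite and homogeneous of degree $-1$ in $\xi$. The next statement is classical: see \cite[Chapter~XX]{Hor} for the reduction to the boundary and \cite[Chapter~7]{HW} for the expansion of kernels. By local elliptic regularity, the part of the body away from $\GC$ only contributes a smooth kernel.

\begin{prop}\label{prop:psido}
Near $\GC$, the trace of $G$ is a classical pseudodifferential operator of order $-1$ with principal symbol $\mathbb G$. Its kernel $\mathbb K$ is smooth off the diagonal. If $\Pi_y$ denotes the projection onto the tangent plane at $y$, then for $x$ close to $y$ and every multi-index $\alpha$:
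\[
\bigl|\partial_x^\alpha\bigl[\mathbb K(x,y)-\mathbb K_0\bigl(y,\Pi_y(x-y)\bigr)\bigr]\bigr|\leq C_\alpha\,|x-y|^{-1/2-|\alpha|}.
\]
\end{prop}

\begin{defi}\label{def:threshold}
For $y\in\GC$, let $f_*(y)$ be the supremum of the numbers $\varphi\geq0$ with the two following properties.
\begin{itemize}
\item[(F1)] For all tangent vectors $z\neq0$ and $\bb$ with $|\bb|\leq\varphi$, one has $\bn\cdot\mathbb K_0(y,z)(\bn-\bb)>0$.
\item[(F2)] There are $\kappa,\varrho>0$ such that, for $|\xi|=1$, $Q\in\mathbb C^3\setminus\{0\}$ and $Z=\mathbb G(y,\xi)Q$:
\[
\operatorname{Re}\bigl(\overline{Q}_t\cdot Z_t+\kappa\,\overline{Q}_nZ_n\bigr)>\frac\varphi2\Bigl(\varrho\,|Z_t|^2+\varrho^{-1}|Q_n|^2\Bigr).
\]
\end{itemize}
\end{defi}

The number $f_*(y)$ depends only on $\boldsymbol\Lambda(y)$ and $\bn(y)$, and it is positive. Indeed, (F2) holds for small $\varphi$ with $\kappa=1$. Moreover, $h(\xi):=\bn\cdot\mathbb G(y,\xi)\bn$ is positive, even and homogeneous of degree $-1$ in the plane. The corresponding kernel is therefore $h(z^\perp)/2\pi>0$, which gives (F1) for small $\varphi$. From now on, we assume:
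\begin{equation}\label{eq:hyp}
\forall y\in\GC,\qquad 0<f(y)<f_*(y).
\end{equation}

Let $\mathscr C$ be the closed convex cone of the tractions $\bt=-p\bn+\bt_t\in H^{-1/2}$ such that $p\geq0$ and $|\bt_t|\leq fp$ as measures. Such a traction can be written $\bt=(\bb-\bn)\,p$, with $\bb$ a Borel tangent field and $|\bb|\leq f$. It opens the gap by the amount:
\begin{equation}\label{eq:N}
N\bt(x):=-\bn(x)\cdot G\bt(x)=\int\psi(x,y)\,dp(y),\qquad \psi(x,y):=\bn(x)\cdot\mathbb K(x,y)\bigl(\bn(y)-\bb(y)\bigr).
\end{equation}
By Proposition~\ref{prop:psido} and (F1), there are positive constants, independent of $\bt$, such that:
\begin{equation}\label{eq:psi}
|\partial_x^\alpha\psi(x,y)|\leq\frac{C_\alpha}{|x-y|^{1+|\alpha|}},\qquad\qquad \psi(x,y)\geq\frac{c}{|x-y|}\quad\text{if }|x-y|\leq r_*.
\end{equation}
Functions in $H^{1/2}$ are identified with their quasicontinuous representatives, and `q.e.' means outside a set of zero capacity (see Appendix~A). At every $x$ such that $\int|x-y|^{-1}dp(y)<\infty$, hence q.e., the surface averages of $G\bt$ tend to $\int\mathbb K(x,y)\,d\bt(y)$, by dominated convergence. So this integral, and that in \eqref{eq:N}, give the quasicontinuous representatives.

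\subsection{The time-incremental problem}\label{sec:incr}

\begin{defi}
For $\gamma\in H^{1/2}(\Gamma_C)$, let $\mathscr E(\gamma)$ be the set of $\bt\in\mathscr C$ whose gap $d:=\gamma+N\bt$ satisfies $d\geq0$ on $\Gamma_C$ and $\langle p,d\rangle=0$. An \emph{equilibrium at time $s$} is a displacement $\bu=\uf(s)+G\bt$ with $\bt\in\mathscr E(\gamma(s))$.
\end{defi}

An equilibrium satisfies all the conditions of \eqref{eq:SC} in which the velocity does not appear. To express the last one, we set, for $\bt\in\mathscr C$ and $\bv\in V$:
\[
\Phi(\bt,\bv):=\langle\bt_t,\bv_t\rangle+\langle fp,|\bv_t|\rangle=\int\bigl(\bb\cdot\bv_t+f|\bv_t|\bigr)\,dp .
\]
The integrand is nonnegative. Thus $\Phi(\bt,\bv)=0$ means that the Coulomb law holds with velocity $\bv$ at $p$-almost every point. The function $\Phi$ is convex and continuous in $\bv$, and:
\begin{equation}\label{eq:Philip}
|\Phi(\bt,\bv)-\Phi(\bt',\bv)|\leq C\,\|\bt-\bt'\|\,\|\bv\|.
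\end{equation}

Bounded subsets of $\mathscr C$ need not be relatively compact. The positivity in \eqref{eq:psi} restores compactness under a one-sided condition.

\begin{lemm}\label{lem:compact}
Let $\bt^k\in\mathscr C$ converge weakly to $\bt$, with $\limsup\langle p^k-p,N\bt^k\rangle\leq0$. Then $\bt^k\to\bt$ strongly.
\end{lemm}

\pf The masses $\langle p^k,1\rangle$ are bounded, so $\bt^k\to\bt$ and $\bt^k\otimes\bt^k\to\bt\otimes\bt$ weakly-$*$ as measures. For $r<r_*$, let $\eta_r:[0,\infty[\,\to[0,1]$ be continuous, equal to $1$ on $[0,r/2]$ and to $0$ beyond $r$. Set:
\[
I_r(p):=\iint\frac{\eta_r(|x-y|)}{|x-y|}\,dp(x)\,dp(y).
\]
The hypothesis says that $\limsup\langle p^k,N\bt^k\rangle\leq\langle p,N\bt\rangle$. We write both sides as double integrals and split $\mathbb K=\eta_r\mathbb K+(1-\eta_r)\mathbb K$. The second kernel is continuous, so its contribution converges. By \eqref{eq:psi}, it follows that $c\limsup I_r(p^k)\leq C\,I_r(p)$. The same splitting in $\|\bt^k\|^2=\langle\bt^k,G\bt^k\rangle$ now gives:
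\[
\limsup_{k\to\infty}\bigl|\,\|\bt^k\|^2-\|\bt\|^2\bigr|\leq C\,I_r(p).
\]
The right-hand side tends to $0$ with $r$, because $p$ has finite Newtonian energy. \qed

\begin{coro}\label{cor:compact}
If $\gamma^k\to\gamma$ in $H^{1/2}(\Gamma_C)$, every bounded sequence $\bt^k\in\mathscr E(\gamma^k)$ has a subsequence converging strongly to an element of $\mathscr E(\gamma)$.
\end{coro}

\pf Along a weakly convergent subsequence, $\langle p^k-p,d^k\rangle=-\langle p,d^k\rangle\leq0$ and $\langle p^k-p,\gamma^k\rangle\to0$. Lemma~\ref{lem:compact} applies, and the conditions defining $\mathscr E$ pass to strong limits. \qed

We can now solve the incremental problem, using the operator introduced in \cite{BI23}.

\begin{prop}\label{prop:incr}
For all $g\in H^{1/2}(\Gamma_C)$, $s\in[0,S]$ and $\bw\in V$, there is an equilibrium $\bu$ at time $s$ such that $\Phi(\bt,\bu-\bw)=0$.
\end{prop}

\pf For $p\geq0$ in $H^{-1/2}$, let $\bu(p)$ be the minimizer on $V$ of the strictly convex functional:
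\[
\bv\mapsto\tfrac12\|\bv-\uf(s)\|^2+\bigl\langle p,\,v_n+f|\bv_t-\bw_t|\bigr\rangle .
\]
The optimality condition says that $\bu(p)=\uf(s)+G\bt$ for some $\bt\in\mathscr C$ with pressure $p$, and that $\Phi(\bt,\bu(p)-\bw)=0$. Set $Ap:=-u_n(p)=N\bt-u_n^{\rm f}(s)$.

The norms of $\bt$ and $p$ are comparable on $\mathscr C$, so $A$ is bounded. Comparing two minimizers gives $\|\bu(p)-\bu(p')\|^2\leq C\|p-p'\|_{H^{-1/2}}$ on bounded sets, so $A$ is continuous. Since $\langle\bt_t,\bu_t(p)-\bw_t\rangle\leq0$, we have:
\[
\|\bt\|^2=\langle\bt,\bu(p)-\uf(s)\rangle\leq\langle p,Ap\rangle+C\|\bt\|,
\]
so $A$ is coercive. Finally, if $p^k\rightharpoonup p$ and $\limsup\langle p^k-p,Ap^k\rangle\leq0$, then Lemma~\ref{lem:compact}, applied along subsequences, shows that $p^k\to p$ strongly. Hence $A$ is pseudomonotone. Theorem~\ref{thm:brezis} provides $p\geq0$ with $\langle\hat p-p,g+Ap\rangle\geq0$ for all $\hat p\geq0$. This means that $d\geq0$ and $\langle p,d\rangle=0$. \qed

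\subsection{Existence of quasistatic evolutions}\label{sec:evol}

We call \emph{step} a pair of equilibria $\bu_-,\bu_+$ at times $s_-\leq s_+$, for the same obstacle, such that $\Phi(\bt_+,\bu_+-\bu_-)=0$. With a step we associate:
\[
\bq:=\bt_+-\bt_-,\quad \bz:=\bu_+-\bu_-,\quad \delta:=\|\bq\|,\quad D:=\langle fp_+,|\bz_t|\rangle,\quad \ell:=\|\uf(s_+)-\uf(s_-)\|.
\]
Note that $\|\bz-G\bq\|=\ell$ and that $z_n=d_--d_+$ on $\Gamma_C$. In particular, $\langle\bt_+,\bz\rangle=-\langle p_+,d_-\rangle-D\leq-D$, which gives:
\begin{equation}\label{eq:energy}
\tfrac12\|\bt_+\|^2-\tfrac12\|\bt_-\|^2+\tfrac12\delta^2+D=\langle\bt_+,G\bq\rangle+D\leq\|\bt_+\|\,\ell,
\qquad\text{hence}\qquad\|\bt_+\|\leq\|\bt_-\|+\ell .
\end{equation}
Moreover, $d_\pm=0$ holds $p_\pm$-a.e., $\bb_+\cdot\bz_t=-f|\bz_t|$ holds $p_+$-a.e., and $|\bb_-|\leq f$. For every smooth function $\chi$, we therefore have:
\begin{equation}\label{eq:signs}
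\langle\chi^2q_n,z_n\rangle\leq0,\qquad\qquad\langle\chi^2\bq_t,\bz_t\rangle\leq\langle\chi^2fq_n,|\bz_t|\rangle .
\end{equation}
With $\chi=1$, these are the inequalities from which \eqref{eq:lip} is usually derived \cite{And}. We only use them locally.

\begin{lemm}\label{lem:garding}
Let $\bq^k\rightharpoonup\mathbf0$ in $H^{-1/2}$ and $\bz^k-G\bq^k\to\mathbf0$ in $V$. If each pair $(\bq^k,\bz^k)$ satisfies \eqref{eq:signs} for all smooth $\chi$, then $\bq^k\to\mathbf0$ strongly.
\end{lemm}

\pf Fix $y\in\GC$, and take $\kappa,\varrho$ from (F2) with $\varphi=f(y)$. We use a chart that is isometric at $y$ and a smooth orthonormal frame containing $\bn$. Let $\chi$ be a cut-off function, equal to $1$ near $y$ and supported within distance $r$ of $y$. Let $Z^k$ and $Q^k$ be the components of $\chi\bz^k$ and $\chi\bq^k$, transported to $\R^2$ so that duality products are preserved.

On $H^{\pm1/2}(\R^2)$, we use the norms $\|\cdot\|_\pm$ defined by the Fourier weights $(1+|\xi|)^{\pm1}$. They are dual to each other. As $\|\cdot\|_+^2$ is the sum of the squared $L^2$ norm and a multiple of the squared Gagliardo seminorm, we have $\|\,|Z|\,\|_+\leq\|Z\|_+$.

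Let $G_0$ be the Fourier multiplier $(1+|\xi|)^{-1}\mathbb G(y,\xi/|\xi|)$. By (F2) and the Plancherel formula, there is $c>0$ such that, for all $Q$ and $Y=G_0Q$:
\begin{equation}\label{eq:frozen}
\langle Q_t,Y_t\rangle+\kappa\langle Q_n,Y_n\rangle-f(y)\,\|Q_n\|_-\|Y_t\|_+\geq c\,\|Q\|_-^2 .
\end{equation}
The commutator $[G,\chi]$ is compact from $H^{-1/2}$ to $H^{1/2}$. A compactly supported pseudodifferential operator with small principal symbol is the sum of an operator of small norm and a compact operator \cite{KN}. Since $Q^k\rightharpoonup0$, it follows that:
\[
\|Z^k-G_0Q^k\|_++\|(f-f(y))Q_n^k\|_-\leq\eta(r)\,\|Q^k\|_-+o(1)\qquad\text{as }k\to\infty,
\]
where $\eta(r)\to0$ as $r\to0$. Combining this with \eqref{eq:signs} and \eqref{eq:frozen}, we get:
\[
0\geq\langle Q^k_t,Z^k_t\rangle+\kappa\langle Q^k_n,Z^k_n\rangle-\|fQ_n^k\|_-\|Z^k_t\|_+\geq\bigl(c-C\eta(r)\bigr)\|Q^k\|_-^2-o(1).
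\]
For $r$ small enough, $\chi\bq^k\to\mathbf0$. Finitely many of the neighborhoods where $\chi=1$ cover $\GC$. \qed

The pressure of an equilibrium is always carried by the contact set $\{d=0\}$. We need the converse property, in the form that appears in the sensitivity analysis of obstacle problems \cite{Mig,RW}.

\begin{defi}
A traction $\bt\in\mathscr E(\gamma)$ is \emph{strictly complementary} if every $z\in H^{1/2}(\Gamma_C)$ that vanishes $p$-a.e.\ vanishes q.e.\ on $\{d=0\}$.
\end{defi}

For $R>0$, let $\mathscr G_R$ be the set of the obstacles $g\in H^{1/2}(\Gamma_C)$ with the following property. There are a neighborhood of $g$ and a constant $C$ such that estimate \eqref{eq:key} holds for every step whose obstacle lies in this neighborhood and for which $\|\bt_\pm\|\leq R$. The set $\mathscr G_R$ is open by definition.

\begin{prop}\label{prop:key}
Let $g\in H^{1/2}(\Gamma_C)$. Assume that, for all $s\in[0,S]$, every $\bt\in\mathscr E(\gamma(s))$ with $\|\bt\|\leq R$ is strictly complementary. Then $g\in\mathscr G_R$.
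\end{prop}

\pf If not, there are obstacles $g^k\to g$ and corresponding steps with $\|\bt^k_\pm\|\leq R$ and:
\[
\delta_k>k\,\bigl(D_k+\delta_k^2+\ell_k\bigr).
\]
In particular, $\delta_k$, $D_k/\delta_k$ and $\ell_k/\delta_k$ tend to $0$. By Corollary~\ref{cor:compact}, after extraction, $\bt^k_+$ and $\bt^k_-$ converge strongly to the same $\bt\in\mathscr E(\gamma(s))$, for some $s$, and the gaps $d^k_\pm$ converge strongly to its gap $d$.

We now let $\bq^k$ and $\bz^k$ denote the increments divided by $\delta_k$. They still satisfy \eqref{eq:signs}, and $\|\bq^k\|=1$. After extraction, $\bq^k\rightharpoonup\bq$ and $\bz^k\rightharpoonup\bz=G\bq$. By Lemma~\ref{lem:garding}, $\bq\neq\mathbf0$.

\step{1}{The field $\bz$ vanishes q.e.\ on $\{d=0\}$.}

Since $\delta_kz_n^k=d_-^k-d_+^k$, we have $z^k_n\geq0$ $p_+^k$-a.e.\ and $z^k_n\leq0$ $p_-^k$-a.e. Thus:
\[
\langle p^k_+,(z_n^k)^-\rangle=0,\qquad\langle p^k_-,(z_n^k)^+\rangle=0,\qquad\langle fp_+^k,|\bz^k_t|\rangle=D_k/\delta_k\to0 .
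\]
The functions $(z_n^k)^\pm$ and $|\bz_t^k|$ are bounded in $H^{1/2}$ and converge in $L^2$, so they converge weakly in $H^{1/2}$. The pressures converge strongly. In the limit, $\langle p,|z_n|+f|\bz_t|\rangle=0$. As $f>0$, the field $\bz$ vanishes $p$-a.e., and strict complementarity gives the claim.

\step{2}{The traction $\bq$ annihilates every field that vanishes q.e.\ on $\{d=0\}$.}

Let $\mathbf e\in\R^3$, and let $\zeta\in H^{1/2}(\Gamma_C)$ satisfy $0\leq\zeta\leq Md$ for some constant $M$. The function $\zeta^k:=\min\{\zeta,Md_+^k,Md_-^k\}$ vanishes almost everywhere for both $p^k_+$ and $p^k_-$, so $\langle\bq^k,\zeta^k\mathbf e\rangle=0$. Since $\zeta^k\to\zeta$ strongly, we obtain $\langle\bq,\zeta\mathbf e\rangle=0$. The claim follows from Lemma~\ref{lem:ideal}, applied to the positive and negative parts of each component.

\medskip
The two steps give $\|\bq\|^2=\langle\bq,\bz\rangle=0$, which is a contradiction. \qed

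To describe what happens during a jump, we parametrize solutions by arc length, as is customary for rate-independent systems \cite{EM}.

\begin{defi}\label{def:evol}
Let $\bu_0$ be an equilibrium at time $0$. A \emph{quasistatic evolution} starting from $\bu_0$ consists of a compact set $\Theta\subset[0,1]$ containing $0$ and $1$, a nondecreasing Lipschitz map $s$ from $[0,1]$ onto $[0,S]$, and a Lipschitz map $\bu:[0,1]\to V$ with $\bu(0)=\bu_0$, such that:
\begin{itemize}
\item[(i)] for every $\theta\in\Theta$, $\bu(\theta)$ is an equilibrium at time $s(\theta)$, with traction $\bt(\theta)$;
\item[(ii)] for almost every $\theta\in\Theta$, $\Phi\bigl(\bt(\theta),\bu'(\theta)\bigr)=0$;
\item[(iii)] on each component $]\theta_-,\theta_+[$ of $[0,1]\setminus\Theta$, $s$ is constant, $\bu$ is affine, and the pair $\bu(\theta_-),\bu(\theta_+)$ is a step.
\end{itemize}
\end{defi}

In physical time, the solution is $\bar\bu(\bar s):=\bu\bigl(\max\{\theta\mid s(\theta)=\bar s\}\bigr)$. It is right-continuous, has bounded variation in $V$, and is an equilibrium at every time. Its derivative is the image of the measure $\bu'\,d\theta$ under $s$, and $s$ is injective outside countably many intervals. So (ii) gives the Coulomb law for the whole non-atomic part of this derivative. In particular, \eqref{eq:SC} holds at almost every time. At a jump, the two one-sided limits are joined, at frozen load, by a path of finite length along which the Coulomb law holds in its continuous or its incremental form.

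Given a partition $0=s_0<\dots<s_I=S$, a \emph{discrete solution} is a sequence of equilibria $\bu_0,\dots,\bu_I$ at these times in which consecutive terms form a step. Discrete solutions exist by Proposition~\ref{prop:incr}. We assign to $(s_i,\bu_i)$ the parameter $\theta_i$ proportional to $s_i+\sum_{j\leq i}\|\bu_j-\bu_{j-1}\|$, with $\theta_I=1$, and we interpolate affinely.

We say that \emph{the scheme converges} for $(g,\bu_0)$ if the two following properties hold.
\begin{itemize}
\item The variation $\sum_i\|\bu_i-\bu_{i-1}\|$ is bounded independently of the partition and of the choice of the discrete solution starting from $\bu_0$.
\item Every sequence of such discrete solutions with mesh tending to $0$ has a subsequence whose interpolants converge in $C^0([0,1];\R\times V)$ to a quasistatic evolution.
\end{itemize}

\begin{prop}\label{prop:limit}
If $g\in\mathscr G_R$ and the traction of $\bu_0$ satisfies $\|\bt_0\|+L\leq R$, then the scheme converges for $(g,\bu_0)$.
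\end{prop}

\pf By \eqref{eq:energy}, we have $\|\bt_i\|\leq R$ for all $i$, and $\sum_i(\delta_i^2+2D_i)\leq\|\bt_0\|^2+2RL\leq2R^2$. Summing \eqref{eq:key} gives:
\[
\sum_i\|\bu_i-\bu_{i-1}\|\leq L+C\,(2R^2+L).
\]

Consider a sequence of discrete solutions with vanishing mesh. Let $(s^k,\bu^k)$ be their interpolants and $\Theta^k$ their sets of nodes. The interpolants are uniformly Lipschitz. By Corollary~\ref{cor:compact}, they take their values in the closed convex hull of a compact set. After extraction, they converge uniformly to some $(s,\bu)$, their derivatives converge weakly in $L^2(0,1;\R\times V)$, and $\Theta^k\to\Theta$ in the Hausdorff distance. Property (i) follows from Corollary~\ref{cor:compact}. A compact interval disjoint from $\Theta$ eventually lies between two consecutive nodes, so $s$ is constant and $\bu$ is affine on it.

Set $\theta^+:=\min(\Theta\cap[\theta,1])$ and $\theta^{k,+}:=\min(\Theta^k\cap[\theta,1])$. Then $\theta^{k,+}\to\theta^+$, except possibly when $\theta$ is the left endpoint of a component of $[0,1]\setminus\Theta$. Hence $\bt^k(\theta^{k,+})\to\bt(\theta^+)$ strongly and boundedly for almost every $\theta$. By construction, $\Phi(\bt^k(\theta^{k,+}),(\bu^k)'(\theta))=0$ almost everywhere. From \eqref{eq:Philip} and the weak lower semicontinuity of convex continuous functionals, we get:
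\[
\int_0^1\Phi\bigl(\bt(\theta^+),\bu'(\theta)\bigr)\,d\theta\leq\liminf_{k\to\infty}\int_0^1\Phi\bigl(\bt(\theta^+),(\bu^k)'(\theta)\bigr)\,d\theta=0 .
\]
The integrand on the left is nonnegative, so it vanishes almost everywhere. This is (ii) on $\Theta$ and the last assertion of (iii) outside $\Theta$. \qed

It remains to find obstacles to which Proposition~\ref{prop:key} applies. Smoothness alone does not give strict complementarity: already for the scalar Signorini problem, smooth obstacles can produce very large sets of degenerate contact points \cite{FR}. For an odd integer $m\geq3$, we define on $\R^3$:
\begin{equation}\label{eq:W}
W_m(x):=\sum_{j\geq1}(j!)^{-m-1/2}\,w\bigl(j!\,\pi_jx\bigr),\qquad w(\phi_1,\phi_2):=\cos\phi_1+\cos\phi_2+\sin(\phi_1+\phi_2),
\end{equation}
where $\pi_j:\R^3\to\R^2$ deletes the coordinate whose index is congruent to $j$ modulo $3$. This lacunary series converges in $C^m$, and its sum is of class $C^{m,1/2}$. The next theorem is proved in Subsection~\ref{sec:fine}.

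\begin{theo}\label{thm:strict}
Let $\gamma=\gamma_0+\epsilon W_m$, where $\gamma_0\in H^{1/2}(\Gamma_C)\cap C^\infty(\Gamma_C)$ and $\epsilon\neq0$. Then every $\bt\in\mathscr E(\gamma)$ is strictly complementary.
\end{theo}

We can now state our main result.

\begin{theo}\label{thm:main}
Assume the hypotheses of Subsection~\ref{sec:data}, in particular $0<f<f_*$ on $\GC$. In each of the following cases, the scheme converges for $(g,\bu_0)$, so that problem \eqref{eq:SC} has a solution on $[0,S]$ in the sense of Definition~\ref{def:evol}.
\begin{itemize}
\item[(a)] $g=g_0+\epsilon W_m$, with $g_0\in C^\infty(\GC)$, $\epsilon\neq0$ and $m\geq3$ odd, and $\bu_0$ is any equilibrium at time $0$.
\item[(b)] $g\in\mathscr G_R$ and $\|\bt_0\|+L\leq R$.
\end{itemize}
For every $R$, the set $\mathscr G_R$ is open and dense in $H^{1/2}(\Gamma_C)$, and its smooth elements form an open dense subset of $C^\infty(\GC)$. Consequently, for $g$ in a dense $G_\delta$ subset of either space, a solution starts from every initial equilibrium.
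\end{theo}

\pf Case (b) is Proposition~\ref{prop:limit}. Theorem~\ref{thm:strict}, with $\gamma_0=g_0-u_n^{\rm f}(s)$, and Proposition~\ref{prop:key} show that $g_0+\epsilon W_m\in\mathscr G_R$ for all $R$. This gives (a).

As $\mathscr G_R$ is open, it still contains $g_0+\epsilon W_m$ when $W_m$ is replaced by a sufficiently long partial sum. The obstacle so obtained is smooth and lies within $C_m|\epsilon|$ of $g_0$ in $C^m$. Since $m$ and $\epsilon$ are arbitrary, the density statements follow. The last assertion is the Baire theorem applied to $\bigcap_{R\in\mathbb N}\mathscr G_R$. \qed

\subsection{Proof of Theorem \ref{thm:strict}}\label{sec:fine}

Let $\gamma\in H^{1/2}(\Gamma_C)$ be continuous, and let $\bt\in\mathscr E(\gamma)$. At the points $x\in\Gamma_C$ where $\int|x-y|^{-1}dp(y)<\infty$, the gap $d(x)$ is defined by \eqref{eq:N} and is nonnegative. Let $\Gamma_0$ be the set of those points where $d(x)=0$. It carries $p$.

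We call $a\in\Gamma_0$ a \emph{thin contact point} if $p$ is carried by some Borel set that is thin at $a$. If $z\in H^{1/2}(\Gamma_C)$ vanishes $p$-a.e., then $\{z=0\}$ carries $p$, and by (A3) this set is thin at quasi every point where $z\neq0$. Therefore:
\begin{equation}\label{eq:criterion}
\text{if the thin contact points form a set of zero capacity, then $\bt$ is strictly complementary.}
\end{equation}
In a chart centered at $a$, we denote by $B_r$ the closed disc of radius $r$, and by $T_l$ the Taylor polynomial of degree $l$ at $a$.

\begin{prop}\label{prop:thin}
Let $m\geq1$ be an integer, $\sigma:=m+1/2$, and let $\gamma$ be locally of class $C^{m,1/2}$ in $\Gamma_C$. At quasi every thin contact point $a$, the following holds in every smooth chart centered at $a$:
\begin{gather}
\int|y-a|^{-1-\sigma}\,dp(y)<\infty,\label{eq:moment}\\
\partial^\alpha\gamma(a)+\int\partial_x^\alpha\psi(a,y)\,dp(y)=0\qquad\text{for }|\alpha|\leq m,\label{eq:jet}\\
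\int_{B_r}\bigl(\gamma-T_m\gamma\bigr)^-\,dx=o\bigl(r^{2+\sigma}\bigr)\qquad\text{as }r\to0.\label{eq:above}
\end{gather}
\end{prop}

\pf The points of $\Gamma_0$ that are, in some chart, the vertex of a truncated open sector disjoint from $\Gamma_0$ form a set of zero capacity, by (A4). We prove the statement at every other thin contact point $a$, which we take as the origin of the chart.

Choose a disc around $0$ on which $\psi(x,y)\geq c/|x-y|$. The potential \eqref{eq:N} of the part of $p$ outside this disc is smooth near $0$. We add it to $\gamma$, which affects none of the three assertions, and thus assume that $p$ is carried by the disc. We write $M_l:=\int|y|^{-1-l}dp(y)$.

\step{1}{An expansion of the gap.}

Let $l\leq m$ be an integer such that $M_l<\infty$. By \eqref{eq:psi}, the polynomial
\[
P_l:=T_l\gamma+\int T_l\psi(\cdot,y)\,dp(y)
\]
is well defined. Let $|x|\leq r$, with $r$ small. For $|y|>2r$, the Taylor remainder of $\psi(\cdot,y)$ at $x$ is $O(r^{l+1}|y|^{-2-l})$. For $|y|\leq2r$, the Taylor polynomial itself is $O(r^l|y|^{-1-l})$. Hence:
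\begin{equation}\label{eq:expansion}
d(x)=P_l(x)+(\gamma-T_l\gamma)(x)+\int_{B_{2r}}\psi(x,y)\,dp(y)+O\bigl(e_l(r)\bigr),
\end{equation}
where:
\[
e_l(r):=r^l\int\min\Bigl\{1,\frac r{|y|}\Bigr\}\frac{dp(y)}{|y|^{1+l}} .
\]
The integral over $B_{2r}$ in \eqref{eq:expansion} is nonnegative, and its mean value over $x\in B_r$ is at most $C\,p(B_{2r})/r$.

\step{2}{Assume $M_l<\infty$ and $P_l=0$. Let $\lambda:=1$ if $l<m$, and $\lambda:=1/2$ if $l=m$. Then $M_{l+\lambda}<\infty$.}

Set $\tilde p:=|y|^{-1-l-\lambda}\,p$ and:
\[
X(r):=\int\min\Bigl\{1,\frac{|y|}r\Bigr\}^{\lambda}\,d\tilde p(y).
\]
This quantity is at most $r^{-\lambda}M_l$, hence finite, and it increases to $M_{l+\lambda}$ as $r\to0$. We have $e_l(r)\leq r^{l+\lambda}X(r)$, and $|\gamma-T_l\gamma|\leq Cr^{l+\lambda}$ on $B_r$. As $d=0$ $p$-a.e., formula \eqref{eq:expansion} gives:
\[
\int_{B_r}\frac{dp(y)}{|x-y|}\leq C\,r^{l+\lambda}\bigl(1+X(r)\bigr)\qquad\text{for $p$-almost every }x\in B_r .
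\]
Let $E$ be a Borel set that carries $p$ and is thin at $0$. Integrating with respect to $p$ and using (A2), we obtain:
\[
p(B_r)\leq C\,r^{l+\lambda}\bigl(1+X(r)\bigr)\capa(E\cap B_r).
\]
Put $r_j:=2^{-j}$ and $c_j:=\capa(E\cap B_{r_j})/r_j$, so that $\sum c_j<\infty$ by thinness. For large $j$, we have shown:
\[
\tilde p\bigl(B_{r_j}\setminus B_{r_{j+1}}\bigr)\leq C\,c_j\bigl(1+X(r_j)\bigr).
\]
The inequality $\min\{1,r_j/r\}\min\{1,|y|/r_j\}\leq\min\{1,|y|/r\}$ yields $\min\{1,r_j/r\}^\lambda X(r_j)\leq X(r)$. Since $p$ has no atoms, summing over the annuli gives, for all $r>0$ and all large $J$:
\[
X(r)\leq\tilde p\bigl(\{|y|>r_J\}\bigr)+C\,\bigl(1+X(r)\bigr)\sum_{j\geq J}c_j .
\]
We fix $J$ such that $C\sum_{j\geq J}c_j\leq1/2$. Then $X(r)$ is bounded independently of $r$, as claimed.

\step{3}{Assume $1\leq l\leq m$, $M_l<\infty$ and $P_{l-1}=0$. Then $P_l=0$.}

The polynomial $P_l$ is homogeneous of degree $l$. By dominated convergence, $e_l(r)$ and $p(B_{2r})/r$ are $o(r^l)$, and so is $\gamma-T_l\gamma$ on $B_r$. Hence \eqref{eq:expansion} shows that the mean value of $|d-P_l|$ over $B_r$ is $o(r^l)$. As $d\geq0$, it follows that $P_l\geq0$.

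Dropping the nonnegative integral in \eqref{eq:expansion}, we also get the pointwise bound $d(x)\geq P_l(x)-o(|x|^l)$. If $P_l$ were not zero, $d$ would be positive in a truncated sector with vertex $0$. This has been excluded.

\step{4}{Conclusion.}

As $a\in\Gamma_0$, we have $M_0<\infty$ and $P_0=0$. Applying Steps~2 and~3 alternately, we find $P_m=0$ and $M_\sigma<\infty$. These are \eqref{eq:jet} and \eqref{eq:moment}. By dominated convergence, $p(B_{2r})/r=o(r^\sigma)$ and:
\[
e_m(r)=r^\sigma\int\min\Bigl\{\frac{|y|}r,\frac r{|y|}\Bigr\}^{1/2}\frac{dp(y)}{|y|^{1+\sigma}}=o(r^\sigma).
\]
Now \eqref{eq:above} follows from \eqref{eq:expansion} with $l=m$ and from $d\geq0$. \qed

\noindent\textbf{Proof of Theorem~\ref{thm:strict}.} By \eqref{eq:criterion} and Proposition~\ref{prop:thin}, it suffices to find, for each $a\in\Gamma_C$, a chart in which \eqref{eq:above} fails. One of the three projections, say $\pi_i$, restricts to a diffeomorphism near $a$. We use the chart $\pi_i-\pi_ia$, and we write $\omega_j:=j!$.

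In this chart, the derivatives of order $l\leq m+1$ of the $j$-th term of \eqref{eq:W} are $O(\omega_j^{l-\sigma})$. Its Taylor remainder of order $m$ at $x$ is therefore bounded by:
\[
C\,\omega_j^{-\sigma}\min\bigl\{(\omega_j|x|)^{m+1},(\omega_j|x|)^m\bigr\}.
\]
Take $x=h/\omega_k$, with $h$ in a bounded set and $k\equiv i$ modulo $3$, and multiply by $\omega_k^\sigma$. The terms $j\neq k$ contribute at most $C\sum_{j\neq k}\min\{\omega_j/\omega_k,\omega_k/\omega_j\}^{1/2}$, which tends to $0$. The smooth function $\gamma_0$ contributes $O(\omega_k^{-1/2})$. Along a subsequence, $\omega_k\pi_ia$ converges modulo $2\pi\mathbb Z^2$ to some $\phi$. Then, locally uniformly in $h\in\R^2$:
\[
\omega_k^\sigma\,(\gamma-T_m\gamma)(h/\omega_k)\longrightarrow\epsilon\,\bigl(w(\phi+h)-P(h)\bigr),
\]
where $P$ is the Taylor polynomial of degree $m$ of $w$ at $\phi$.

If \eqref{eq:above} held, this limit would be nonnegative on $\R^2$. As $w$ is bounded, $\epsilon P$ would be bounded above. As $m$ is odd, the homogeneous part of degree $m$ of $P$ would then vanish:
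\[
\sin\phi_1\;h_1^m+\sin\phi_2\;h_2^m-\cos(\phi_1+\phi_2)\,(h_1+h_2)^m\equiv0 .
\]
The mixed monomials give $\cos(\phi_1+\phi_2)=0$, and then $\sin\phi_1=\sin\phi_2=0$. These equalities are incompatible. \qed

\section{The case of isotropic elasticity}\label{sec:iso}

In this section, the material is isotropic at each point of $\GC$, with shear modulus $\mu>0$ and Poisson ratio $\nu\in[0,1/2[$, which may both vary. We set:
\[
\beta:=\frac{1-2\nu}{2(1-\nu)}\in\left]0,1/2\right],\qquad\text{so that}\qquad 1-\nu=\frac1{2(1-\beta)} .
\]

\subsection{The value of the threshold}

\begin{prop}\label{prop:value}
One has $f_*=1/\beta$.
\end{prop}

\pf The Boussinesq and Cerruti solutions \cite[Chapter~3]{Joh} give:
\begin{equation}\label{eq:BC}
\bn\cdot\mathbb K_0(y,z)(\bn-\bb)=\frac{1-\nu}{2\pi\mu}\Bigl(\frac1{|z|}+\beta\,\frac{z\cdot\bb}{|z|^2}\Bigr).
\end{equation}
So (F1) holds if and only if $\varphi\beta<1$.

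We check that (F2) holds in the same range. This property is unchanged when $\mathbb G$ is multiplied by a positive constant, so we drop the factor $(1-\nu)/\mu$. Let the indices $1$ and $2$ denote the tangential components parallel and orthogonal to $\xi$. With a suitable orientation of the first axis, the relation $Z=\mathbb GQ$ for $|\xi|=1$ reads:
\[
Z_1=Q_1+i\beta Q_n,\qquad Z_2=\frac{Q_2}{1-\nu},\qquad Z_n=Q_n-i\beta Q_1 .
\]
Setting $Y:=iQ_n$ and eliminating $Q_1$ and $Q_2$, we get:
\[
\operatorname{Re}\overline{Q}_t\cdot Z_t=|Z_1|^2+(1-\nu)|Z_2|^2-\beta\operatorname{Re}\overline YZ_1,\qquad
\operatorname{Re}\overline{Q}_nZ_n=(1-\beta^2)|Y|^2+\beta\operatorname{Re}\overline YZ_1 .
\]
We choose $\kappa:=(1-\beta^2)/\beta^2$ and $\varrho:=\beta/(1-\beta^2)$. Then:
\begin{multline*}
\operatorname{Re}\bigl(\overline{Q}_t\cdot Z_t+\kappa\,\overline{Q}_nZ_n\bigr)-\frac1{2\beta}\Bigl(\varrho|Z_t|^2+\varrho^{-1}|Q_n|^2\Bigr)\\
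=\frac{1-2\beta^2}{2(1-\beta^2)}\,\bigl|Z_1+\varrho^{-1}Y\bigr|^2+\frac{\beta}{2(1-\beta^2)}\,|Z_2|^2\geq0 .
\end{multline*}
As $(Z_t,Q_n)\neq0$ whenever $Q\neq0$, property (F2) holds for every $\varphi<1/\beta$. \qed

\subsection{Existence without perturbation of the obstacle}

In \eqref{eq:BC}, the term due to friction is harmonic in $z\neq0$, whereas the Laplacian of $1/|z|$ is $1/|z|^3$. The Laplacian of the kernel is therefore positive, whatever the direction of the friction force. This gives criteria that apply to a prescribed obstacle. We denote by $\Delta$ the Laplace-Beltrami operator of $\partial\Omega$.

\begin{theo}\label{thm:iso}
Assume that $0<f<2(1-\nu)/(1-2\nu)$ on $\GC$. Then the conclusions of Theorem~\ref{thm:main} hold. Moreover, for $g\in C^\infty(\GC)$, the scheme converges for $(g,\bu_0)$ in each of the following cases.
\begin{itemize}
\item[(a)] One has $\Delta\gamma(s)>C_0\,(\|\bt_0\|+L)$ on $\Gamma_C$ for all $s$, where $C_0$ is a constant that depends only on the body.
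\item[(b)] Near $\GC$, the boundary is a plane and the material is homogeneous. The set $\Gamma_C$ is connected and, for each $s$, the free gap $\gamma(s)$ is real analytic in $\Gamma_C$ and not identically zero.
\end{itemize}
\end{theo}

\pf The first assertion follows from Proposition~\ref{prop:value}. Let $R:=\|\bt_0\|+L$, $\gamma=\gamma(s)$, and $\bt\in\mathscr E(\gamma)$ with $\|\bt\|\leq R$. Let $F$ be the set of the points of $\Gamma_C$ at which \eqref{eq:moment} and \eqref{eq:jet} hold for every $m$. By Proposition~\ref{prop:thin}, it contains quasi every thin contact point. By \eqref{eq:criterion} and Propositions~\ref{prop:key} and~\ref{prop:limit}, it suffices to show that $F$ is empty.

(a) Proposition~\ref{prop:psido} and \eqref{eq:BC} give $\Delta_x\psi(x,y)\geq c|x-y|^{-3}-C|x-y|^{-5/2}$ near the diagonal. Hence $\Delta_x\psi$ is bounded below by a constant. Since $|\bb|<1/\beta$, this constant depends only on the body. At a point $a\in F$, we would have:
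\[
0=\Delta\gamma(a)+\int\Delta_x\psi(a,y)\,dp(y)\geq\Delta\gamma(a)-C\,\langle p,1\rangle\geq\Delta\gamma(a)-C_0R>0 .
\]

(b) The difference between $G\bt$ and the half-space solution with traction $\bt$ solves the Lam\'e system near $\Gamma_C$, with zero traction on a plane. It is therefore analytic up to $\Gamma_C$ \cite[Chapter~6]{Mor}. So $d$ is the sum of a function $h$, analytic in $\Gamma_C$, and of the potential of $p$ with kernel \eqref{eq:BC}. In the plane, $\Delta^j|z|^{-1}=((2j-1)!!)^2|z|^{-2j-1}$. At $a\in F$, identity \eqref{eq:jet} gives, for all $j\geq1$:
\[
\frac{1-\nu}{2\pi\mu}\,\bigl((2j-1)!!\bigr)^2\int\frac{dp(y)}{|y-a|^{2j+1}}=-\Delta^jh(a)\leq C\,(2j)!\,r^{-2j}.
\]
Here, $0<r<\operatorname{dist}(a,\partial\Gamma_C)$ can be chosen uniformly for $a$ in a compact subset of $\Gamma_C$. As $((2j-1)!!)^2\geq(2j-1)!$, letting $j\to\infty$ shows that $p$ vanishes in the open disc of center $a$ and radius $r$. In this disc $d$ is analytic, and its Taylor series at $a$ is zero. So $d$ vanishes in the disc, which is therefore contained in $F$.

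It follows that $F$ is both open and closed in $\Gamma_C$. If it were not empty, then $p$ and $d$ would vanish on $\Gamma_C$. As $p$ does not charge $\partial\Gamma_C$, we would have $\bt=\mathbf0$ and $\gamma=d=0$, which is excluded. \qed

\section*{Appendix~A: Capacity and pseudomonotone operators}
\setcounter{section}{1}
\setcounter{defi}{0}
\renewcommand\thesection{\Alph{section}}

We denote by $\capa$ the Newtonian capacity in $\R^3$. On a smooth surface, it is locally comparable to the capacity associated with $H^{1/2}$. Properties (A1) to (A3) and the first assertion of (A4) are classical \cite{AH,Lan}.

\begin{itemize}
\item[(A1)] Every $z\in H^{1/2}(\Gamma_C)$ has a quasicontinuous representative, that is, one whose restriction to the complement of some open set of arbitrarily small capacity is continuous. It is given q.e.\ by the limit of the surface averages of $z$. The maps $z\mapsto|z|$ and $(z,z')\mapsto\min\{z,z'\}$ are bounded and strongly continuous on $H^{1/2}(\Gamma_C)$.
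\item[(A2)] A nonnegative $p\in H^{-1/2}$ is a measure of finite Newtonian energy. It charges no set of zero capacity, its Newtonian potential is finite q.e., and $\langle p,z\rangle=\int z\,dp$. The last formula extends to measures dominated by $p$. If a finite nonnegative measure $p'$ is carried by a Borel set $E$, then:
\[
p'(E)^2\leq\capa(E)\iint\frac{dp'(x)\,dp'(y)}{|x-y|}.
\]
\item[(A3)] A set $E$ is \emph{thin} at $a$ if $\sum_{j\geq0}2^j\capa\bigl(E\cap B(a,2^{-j})\bigr)<\infty$ (Wiener criterion). A quasicontinuous function $z$ is finely continuous q.e.\ \cite[Chapter~6]{AH}. In particular, $\{z=0\}$ is thin at quasi every point where $z\neq0$.
\item[(A4)] Lipschitz curves have zero capacity. For any planar set $E$, the points of $E$ that are the vertex of a truncated open sector disjoint from $E$ lie on countably many Lipschitz curves.
\end{itemize}
To check the last assertion, sort these points into countably many classes according to a sector with rational direction, aperture and radius. Two points of one class that are closer than this radius lie outside each other's sector. Each class is therefore locally contained in a Lipschitz graph.

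\begin{lemm}\label{lem:ideal}
Let $d,\zeta\in H^{1/2}(\Gamma_C)$ be nonnegative, with $\zeta=0$ q.e.\ on $\{d=0\}$. Then $\zeta$ is the strong limit of functions $\zeta_j$ such that $0\leq\zeta_j\leq M_jd$ for some constants $M_j$.
\end{lemm}

\pf By truncation and scaling, we may assume $\zeta\leq1$. Let $U$ be an open set of small capacity that contains $\partial\Gamma_C$ and the exceptional sets, and outside which $d$ and $\zeta$ are continuous. There is a nonnegative $v\in H^1(\R^3)$ of small norm with $v\geq1$ on $U$. For $\eta>0$, the function $(\zeta-\eta-v)^+$ vanishes outside the compact set $\{\zeta\geq\eta\}\setminus U$, on which $d$ has a positive lower bound. It is therefore bounded by a multiple of $d$. It tends to $\zeta$ as $\eta$ and $\capa(U)$ tend to $0$. \qed

The last result is due to Br\'ezis \cite{Bre}. It is stated in this form in \cite[Appendix~A]{BI23}.

\begin{theo}\label{thm:brezis}
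Let $K$ be a closed convex cone in a reflexive Banach space $B$. Let $A:K\to B^*$ map bounded sets to bounded sets, and assume that $A$ is:
\begin{itemize}
\item \emph{coercive}: $\langle p,Ap\rangle/\|p\|\to+\infty$ as $\|p\|\to\infty$ in $K$;
\item \emph{pseudomonotone}: if $p^k\rightharpoonup p$ in $K$ and $\limsup\langle p^k-p,Ap^k\rangle\leq0$, then $\liminf\langle p^k-\hat p,Ap^k\rangle\geq\langle p-\hat p,Ap\rangle$ for all $\hat p\in K$.
\end{itemize}
Then, for every $g\in B^*$, there is $p\in K$ such that $\langle\hat p-p,g+Ap\rangle\geq0$ for all $\hat p\in K$.
\end{theo}

\end{document}
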